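\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ab}{{\bar\alpha}}
\newcommand{\bb}{{\bar\beta}}
\newcommand{\gb}{{\bar\gamma}}
\newcommand{\rb}{{\bar\rho}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\db}{\overline{\partial}_b}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{A Gallot--Meyer Theorem for the Kohn Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed, strictly pseudoconvex pseudohermitian manifold of dimension $2m+1\ge5$ with positive Ricci curvature. We find the sharp lower bound for the spectrum of the Kohn Laplacian on $(0,q)$-forms, $1\le q\le m-1$, and we list the manifolds that attain it. They are certain quotients of the CR sphere and of $3$-Sasakian manifolds. Nothing is assumed about the torsion. The list comes from a classification, with no curvature hypothesis, of the closed manifolds on which the Kohn Laplacian has a Killing eigenform with positive eigenvalue.
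\end{abstract}
\maketitle

\section{Introduction}

Positive curvature forces a gap at the bottom of the spectrum of the Hodge Laplacian. For forms of arbitrary degree the sharp statement is due to Gallot and Meyer.

\begin{theorem}[Gallot--Meyer \cite{GM}]
Let $N^n$ be a closed Riemannian manifold whose curvature operator is at least $1$, and let $1\le q\le n-1$. Then every eigenvalue of the Hodge Laplacian on coclosed $q$-forms is at least $(q+1)(n-q)$.
\end{theorem}

The extremal forms are special Killing forms. Semmelmann \cite{Se} identified such forms with parallel forms on the metric cone, and in this way classified the closed simply connected manifolds that carry them.

On a strictly pseudoconvex pseudohermitian manifold $(M^{2m+1},\theta)$ the corresponding operator is the Kohn Laplacian $\Box_b=\db\db^*+\db^*\db$. If $M$ is closed and $1\le q\le m-1$, then on $(0,q)$-forms $\Box_b$ has discrete spectrum and smooth eigenforms \cite{Ko}. We write $\lambda_1^{(q)}$ for its smallest eigenvalue. It is known from the work of Tanaka \cite{Ta} and Lee \cite{Lee} that $\lambda_1^{(q)}>0$ when the Webster Ricci curvature is positive, and Folland \cite{Fo} computed the spectrum of the sphere. For functions, a sharp bound was found by Chanillo, Chiu and Yang \cite{CCY} in dimension $3$, assuming that the Paneitz operator is nonnegative. In higher dimensions the problem for functions has a complete answer.

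\begin{theorem}[Li--Son--Wang \cite{LSW}]\label{LSW}
Let $(M^{2m+1},\theta)$ be closed, with $m\ge2$ and $\Ric\ge\kappa>0$. Then every nonzero eigenvalue of $\Box_b$ on functions is at least $m\kappa/(m+1)$. This number is an eigenvalue iff $M$ is the standard sphere up to a scaling.
\end{theorem}

For the related Kohn--Dirac operator of a spin CR manifold, eigenvalue estimates and their limiting case were studied by Leitner \cite{Le}. To our knowledge, the sharp bound for $\lambda_1^{(q)}$ and its equality case have not been determined for any $q\ge1$. The hypothesis $\Ric\ge\kappa$ does not involve the torsion, so it gives no control of the Riemannian curvature, and Riemannian rigidity theorems do not apply directly.

In this paper we solve the problem for all $1\le q\le m-1$. The sphere is no longer the only extremal. For $1\le p\le m$ put
\[
c_p=\frac{p(m+1-p)}{m+1},
\]
and let $\mathcal S_p$ be the class of pseudohermitian manifolds which, up to a scaling of $\theta$, are of one of the following two types.
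\begin{enumerate}
\item[(i)] $\mathbb S^{2m+1}/\Gamma$, where $\Gamma\subset U(m+1)$ is finite, acts freely on the standard sphere, and fixes a nonzero element of $\Lambda^p(\mathbb C^{m+1})^*$.
\item[(ii)] (Only for $p$ even and $m$ odd.) $N/\Gamma$, where $N$ is a closed simply connected $3$-Sasakian manifold with one of its Sasakian structures, and $\Gamma$ is a finite group of automorphisms of this structure which acts freely and preserves $\Omega^{p/2}$. Here $\Omega$ is the holomorphic symplectic form of the hyperk\"ahler cone over $N$.
\end{enumerate}
Note that $\mathcal S_1$ contains only the sphere.

\begin{theorem}\label{Main}
Let $(M,\theta)$ be a closed, strictly pseudoconvex pseudohermitian manifold of dimension $2m+1\ge5$ with $\Ric\ge\kappa>0$. Then for $1\le q\le m-1$
\begin{equation}\label{bound}
\lambda_1^{(q)}\ge\kappa\min\{c_q,c_{q+1}\}.
\end{equation}
If equality holds, then the torsion vanishes and $M\in\mathcal S_p$ for some $p\in\{q,q+1\}$ realizing the minimum. Conversely, every such $M$ has $\Ric\equiv\kappa$ for some $\kappa>0$, and equality holds with this $\kappa$.
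\end{theorem}

For coclosed forms a weaker curvature hypothesis is enough.

\begin{theorem}\label{coclosed}
Let $M$ be closed and $1\le q\le m-1$. Suppose that at each point the sum of the $q$ smallest eigenvalues of $\Ric$ is at least $q\kappa$, where $\kappa>0$. Then every eigenvalue of $\Box_b$ on $\db^*$-closed $(0,q)$-forms is at least $c_{q+1}\kappa$. If $c_{q+1}\kappa$ is such an eigenvalue, then $M\in\mathcal S_{q+1}$.
\end{theorem}

We call a $(0,q)$-form $\phi$ a \emph{Killing form} if, for the Tanaka--Webster connection and all $X\in T^{1,0}M$,
\[
\nabla_X\phi=0,\qquad \nabla_{\overline X}\phi=\frac1{q+1}\,\iota_{\overline X}\db\phi .
\]
The extremal forms in Theorem \ref{coclosed} are of this kind. The rigidity is therefore contained in the next theorem, in which curvature plays no part.

\begin{theorem}\label{Killing}
Let $(M^{2m+1},\theta)$ be a closed, strictly pseudoconvex pseudohermitian manifold and let $1\le q\le m-1$. Then $M$ carries a nonzero Killing $(0,q)$-form $\phi$ with $\Box_b\phi=\lambda\phi$ for some constant $\lambda>0$ iff $M\in\mathcal S_{q+1}$.
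\end{theorem}

The inequalities follow quickly from Tanaka's Weitzenb\"ock formula and the algebraic inequality of Gallot and Meyer. Most of the work is in Theorem \ref{Killing}, where, as in \cite{LSW}, the main point is that the torsion vanishes. Unlike an eigenfunction, a Killing form may have a large kernel, and the commutation formulas leave the torsion free on it. We show that the torsion is holomorphic along half-planes swept out by the Reeb flow and the gradient flow of $|\phi|^2$. On almost all of them it decays faster than any exponential, so it is zero.

Section 2 fixes the notation, and the estimates are proved in Section 3. Section 4 treats the equality case, except for the vanishing of the torsion, which occupies Section 5. Section 6 contains some remarks on the extremal manifolds.

\section{Preliminaries}

All manifolds are connected and all structures are $C^\infty$. Let $(M^{2m+1},\theta,J)$ be strictly pseudoconvex, with Reeb field $T$ and Webster metric $g_\theta=\theta^2+d\theta(\cdot,J\cdot)$. We use a local unitary frame $\{T_\al\}$ of $T^{1,0}M$ with dual coframe $\{\theta^\al\}$, and repeated indices are summed. Thus $d\theta=i\theta^\al\wedge\theta^\ab$. We write $\nabla$ for the Tanaka--Webster connection, $A_{\al\be}=A_{\be\al}$ for its torsion, and $R_{\al\rb\be\gb}$ and $R_{\al\rb}$ for its curvature and Ricci tensors. Indices after a comma are covariant derivatives, taken from left to right, and the index $0$ refers to $T$. Replacing $\theta$ by $c\theta$, with $c>0$ constant, does not change $\nabla$ and divides the eigenvalues of $\Box_b$ and of $\Ric$ by $c$.

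The following identities are in \cite[Section 2]{Lee}.

\begin{proposition}\label{rule}
The tensor $R_{\al\rb\be\gb}$ is symmetric in $\al,\be$ and in $\rho,\ga$, and $A_{\al\be,\ga}=A_{\al\ga,\be}$. For a function $u$,
\[
u_{\al,\bb}-u_{\bb,\al}=i\delta_{\al\be}u_0,\qquad u_{0,\al}-u_{\al,0}=A_{\al\be}u_\bb .
\]
For a form $\sigma=\sigma_\al\theta^\al$,
\begin{align}
\sigma_{\al,\be\ga}-\sigma_{\al,\ga\be}&=iA_{\al\ga}\sigma_\be-iA_{\al\be}\sigma_\ga,\notag\\
\sigma_{\al,\bb\gb}-\sigma_{\al,\gb\bb}&=i(\delta_{\al\be}A_{\gb\rb}-\delta_{\al\ga}A_{\bb\rb})\sigma_\rho,\notag\\
\sigma_{\al,\be\gb}-\sigma_{\al,\gb\be}&=i\delta_{\be\ga}\sigma_{\al,0}+R_{\al\rb\be\gb}\sigma_\rho,\notag\\
\sigma_{\al,0\bb}-\sigma_{\al,\bb0}&=A_{\bb\gb}\sigma_{\al,\ga}+A_{\bb\rb,\al}\sigma_\rho,\notag\\
\sigma_{\al,0\be}-\sigma_{\al,\be0}&=A_{\be\ga}\sigma_{\al,\gb}-A_{\al\be,\gb}\sigma_\ga.\label{C5}
\end{align}
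\end{proposition}

To have fewer bars we conjugate, and work with sections of $\Lambda^q=\Lambda^q(T^{1,0}M)^*$, which we call $(q,0)$-forms. The Hermitian product is linear in its first argument. Let $e^\al=\theta^\al\wedge\cdot\,$, and let $\iota_\al$ be its adjoint, the contraction with $T_\al$. Then
\[
\iota_\al e^\be+e^\be\iota_\al=\delta_{\al\be},\qquad e^\al\iota_\al=q,\quad \iota_\al e^\al=m-q\quad\text{on }\Lambda^q .
\]
The conjugates of $\db$, $\db^*$ and $\Box_b$ are
\[
\partial=e^\al\nabla_\al,\qquad \partial^*=-\iota_\al\nabla_\ab,\qquad \Box=\partial\partial^*+\partial^*\partial,
\]
and $\partial^2=0$. We also introduce the mutually adjoint operators
\[
a_\be=A_{\al\be}e^\al,\qquad b_\be=A_{\ab\bb}\iota_\al,
\]
and let the Ricci tensor act on forms by $\Ric=R_{\al\rb}e^\al\iota_\rho$. Writing $\nabla_\ga\nabla_\be\phi$ for $\phi_{,\be\ga}$, the first four formulas for $\sigma$ extend to $\Lambda^q$ as
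\begin{align}
[\nabla_\ga,\nabla_\be]&=i(a_\ga\iota_\be-a_\be\iota_\ga),\label{C1}\\
[\nabla_\gb,\nabla_\bb]&=i(e^\be b_\ga-e^\ga b_\be),\label{C2}\\
[\nabla_\gb,\nabla_\be]&=i\delta_{\be\ga}\nabla_0+R_{\al\rb\be\gb}e^\al\iota_\rho,\label{C3}\\
[\nabla_\bb,\nabla_0]&=A_{\bb\gb}\nabla_\ga+A_{\bb\rb,\al}e^\al\iota_\rho.\label{C4}
\end{align}

\section{The estimate on $\lambda_1^{(q)}$}

From here on $M$ is closed and $1\le q\le m-1$. We put $|\nabla'\phi|^2=\sum|\nabla_\al\phi|^2$ and $|\nabla''\phi|^2=\sum|\nabla_\ab\phi|^2$. We begin with Tanaka's formula \cite{Ta}, and include its short proof because the constants matter.

\begin{lemma}\label{Weitz}
For every $(q,0)$-form $\phi$,
\[
\int_M\ip{\Box\phi}{\phi}=\frac{m-q}{m}\int_M\big(|\nabla'\phi|^2+\ip{\Ric\phi}{\phi}\big)+\frac qm\int_M|\nabla''\phi|^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{C3} and the symmetry of the curvature,
\[
\Box=-\nabla_\bb\nabla_\be+e^\be\iota_\ga[\nabla_\gb,\nabla_\be]=-\nabla_\bb\nabla_\be+iq\nabla_0+\Ric .
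\]
The trace of \eqref{C3} is $\nabla_\bb\nabla_\be-\nabla_\be\nabla_\bb=im\nabla_0+\Ric$. Eliminating $\nabla_0$ gives
\[
\Box=\frac{m-q}{m}(-\nabla_\bb\nabla_\be+\Ric)-\frac qm\nabla_\be\nabla_\bb ,
\]
and we integrate by parts.
\end{proof}

\begin{proposition}\label{est}
Assume the curvature hypothesis of Theorem \ref{coclosed}. If $\phi$ is a nonzero $(q,0)$-form with $\partial^*\phi=0$ and $\Box\phi=\lambda\phi$, then $\lambda\ge c_{q+1}\kappa$. If equality holds, then
\begin{equation}\label{K}
\nabla_\ab\phi=0,\qquad\nabla_\al\phi=\iota_\al\psi,\qquad\text{where }\psi=\frac{\partial\phi}{q+1}.
\end{equation}
\end{proposition}

\begin{proof}
Normalize $\int_M|\phi|^2=1$, so that $\int_M|\partial\phi|^2=\lambda$. The eigenvalues of $\Ric$ on $\Lambda^q$ are sums of $q$ eigenvalues of the Ricci tensor, so $\ip{\Ric\phi}{\phi}\ge q\kappa|\phi|^2$. Expanding the square shows that
\[
|\nabla'\phi|^2=\frac{|\partial\phi|^2}{q+1}+\sum_\al|\nabla_\al\phi-\iota_\al\psi|^2 .
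\]
Hence Lemma \ref{Weitz} gives
\[
\lambda\ge\frac{m-q}{m}\Big(\frac{\lambda}{q+1}+q\kappa\Big),
\]
with equality only if \eqref{K} holds. This rearranges to
\[
\frac{q(m+1)}{q+1}\,\lambda\ge q(m-q)\kappa .
\]
Since $q\ge1$, we obtain $\lambda\ge c_{q+1}\kappa$.
\end{proof}

Now suppose that $\Ric\ge\kappa$, and let $\phi$ be an eigenform for $\lambda_1^{(q)}$. If $\partial^*\phi=0$, then $\lambda_1^{(q)}\ge c_{q+1}\kappa$. Otherwise $\lambda_1^{(q)}>0$, and $\partial^*\phi$ is a nonzero coclosed eigenform of degree $q-1$ with the same eigenvalue. Then $\lambda_1^{(q)}\ge c_q\kappa$, by Proposition \ref{est} if $q\ge2$ and by Theorem \ref{LSW} if $q=1$. This proves \eqref{bound}.

\section{Equality case}

In this section and the next, $\phi$ is a nonzero $(q,0)$-form which satisfies \eqref{K} and $\Box\phi=\lambda\phi$ with $\lambda>0$. No curvature condition is imposed. We set
\[
p=q+1,\qquad \mu=\frac{\lambda}{p(m-q)}>0 .
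\]

\begin{proposition}\label{system}
We have
\begin{gather}
\nabla_0\phi=ip\mu\phi,\qquad \nabla_\gb\psi=-\mu e^\ga\phi,\label{S1}\\
\nabla_\ga\psi=-ia_\ga\phi,\label{S2}\\
b_\ga\phi=0,\qquad b_\ga\psi=0.\label{S3}
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{K} and \eqref{C3},
\[
\iota_\be\nabla_\gb\psi=i\delta_{\be\ga}\nabla_0\phi+R_{\al\rb\be\gb}e^\al\iota_\rho\phi .
\]
Apply $e^\be$ and sum. The curvature term drops out by symmetry, leaving $p\nabla_\gb\psi=ie^\ga\nabla_0\phi$. As $\partial^*\phi=0$, it follows that
\[
\lambda\phi=p\,\partial^*\psi=-i(m-q)\nabla_0\phi .
\]
These two equations give \eqref{S1}.

Put $\xi_\ga=\nabla_\ga\psi+ia_\ga\phi$. Since $\iota_\be a_\ga+a_\ga\iota_\be=A_{\be\ga}$ is symmetric, \eqref{C1} applied to $\phi$ says that $\iota_\be\xi_\ga=\iota_\ga\xi_\be$. Moreover $e^\be\xi_\be=\partial\psi=0$. Hence
\[
p\,\xi_\ga=e^\be\iota_\ga\xi_\be=\xi_\ga-\iota_\ga e^\be\xi_\be=\xi_\ga .
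\]
As $p\ge2$, this proves \eqref{S2}.

By \eqref{C2}, $e^\be b_\ga\phi=e^\ga b_\be\phi$. Apply $\iota_\be$ and use $\iota_\be b_\be=0$. The result is $(m-q+1)b_\ga\phi=b_\ga\phi$, so $b_\ga\phi=0$. Differentiating this identity yields
\[
A_{\bb\rb,\al}\iota_\rho\phi=-b_\be\iota_\al\psi=\iota_\al b_\be\psi .
\]
Finally, the left side of \eqref{C4} annihilates $\phi$, by \eqref{K} and \eqref{S1}. Therefore
\[
0=b_\be\psi+e^\al\iota_\al b_\be\psi=(q+1)b_\be\psi .\qedhere
\]
\end{proof}

The main step in the proof of Theorem \ref{Killing} is the following.

\begin{lemma}\label{mainlem}
The torsion of $M$ vanishes identically.
\end{lemma}

We postpone its proof to Section 5 and first deduce the theorems. The use of the cone follows Gallot \cite{Ga} and Semmelmann \cite{Se}.

\begin{proposition}\label{cone}
Let $M$ be a pseudohermitian manifold with $A=0$. Then the cone $C(M)=(0,\infty)\times M$ with the metric $dr^2+\frac14r^2g_\theta$ is K\"ahler, and it is Ricci-flat iff $\Ric\equiv(m+1)/2$ on $M$. Its parallel $(p,0)$-forms are in linear bijection with the solutions of \eqref{K} that satisfy $\Box\phi=\frac12p(m-q)\phi$.
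\end{proposition}

\begin{proof}
Since $A=0$, we have $d\theta^\al=\theta^\be\wedge\omega_\be^\al$, where the $\omega_\be^\al$ are the connection forms of $\nabla$. Take on $C(M)$ the unitary $(1,0)$-coframe
\[
\zeta^0=\frac1{\sqrt2}\Big(dr+\frac i2r\theta\Big),\qquad \zeta^\al=\frac r2\theta^\al .
\]
Direct differentiation gives $d\zeta^j=\zeta^k\wedge\Theta_k^j$ for $0\le j,k\le m$, with
\[
\Theta_0^0=\frac i2\theta,\qquad \Theta_0^\al=\frac{\theta^\al}{\sqrt2},\qquad \Theta_\al^0=-\frac{\theta^\ab}{\sqrt2},\qquad \Theta_\be^\al=\omega_\be^\al+\frac i2\delta_{\al\be}\theta .
\]
This matrix is skew-Hermitian. So the cone is K\"ahler, and its Levi-Civita connection is given by $D\zeta^j=-\Theta_k^j\otimes\zeta^k$. The claim about the Ricci tensor follows from
\[
d\Theta_j^j=\Big(R_{\al\bb}-\frac{m+1}2\delta_{\al\be}\Big)\theta^\al\wedge\theta^\bb .
\]

For a form $\sigma$ on $M$, let $\sigma^\sharp$ be obtained from it by replacing each $\theta^\al$ by $\zeta^\al$. The $(p,0)$-forms on $C(M)$ that are parallel along $\partial_r$ are exactly the forms
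\[
\Psi=\frac1{\sqrt2}\,\zeta^0\wedge\phi^\sharp+\psi^\sharp,
\]
where for the moment $\phi$ and $\psi$ are arbitrary sections of $\Lambda^q$ and $\Lambda^p$. For $Y$ tangent to $M$,
\begin{align*}
D_Y\Psi={}&\frac{\zeta^0}{\sqrt2}\wedge\Big(\nabla_Y\phi-\frac{ip}2\theta(Y)\phi-\theta^\al(Y)\iota_\al\psi\Big)^\sharp\\
&+\Big(\nabla_Y\psi-\frac{ip}2\theta(Y)\psi+\frac12\theta^\ab(Y)e^\al\phi\Big)^\sharp .
\end{align*}
If $D\Psi=0$, then \eqref{K} holds and $\Box\phi=p\,\partial^*\psi=\frac12p(m-q)\phi$. Conversely, given such a $\phi$, Proposition \ref{system} with $\mu=1/2$ and $A=0$ supplies every equation needed for $D\Psi=0$ except $\nabla_0\psi=\frac{ip}2\psi$. That one follows from \eqref{S1}, because $\nabla_0$ commutes with $\partial$ by \eqref{C5}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Killing}]
Suppose that a Killing eigenform exists, and scale $\theta$ so that $\mu=1/2$. By Lemma \ref{mainlem} and Proposition \ref{cone}, $C(M)$ has a nonzero parallel $(p,0)$-form $\Psi$, where $2\le p\le m$. Let $N$ be the universal cover of $M$. The deck group $\Gamma$ acts on $C(N)$ by holomorphic isometries which preserve $r$ and the lift of $\Psi$.

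By a theorem of Gallot \cite{Ga}, the cone over a complete Riemannian manifold is flat or has irreducible holonomy. If $C(N)$ is flat, then $(N,g_\theta/4)$ is the unit sphere and $C(N)=\mathbb C^{m+1}\setminus\{0\}$ as a K\"ahler manifold. This determines $\theta$ and $J$, so $M$ is of type (i).

Suppose that $C(N)$ is not flat. The norm of its curvature is homogeneous of degree $-2$ in $r$, so it is not locally symmetric. By Berger's theorem (see \cite[Chapter 10]{Be}), its holonomy group is $U(m+1)$, $SU(m+1)$ or $Sp(\frac{m+1}2)$. The first two fix no nonzero $(p,0)$-form with $0<p<m+1$. The only $(p,0)$-forms fixed by the third are the multiples of $\Omega^{p/2}$, for $p$ even. Thus $p$ is even and $C(N)$ is hyperk\"ahler, that is, $N$ is $3$-Sasakian. In particular $N$ is Einstein with positive constant, hence closed, and $M$ is of type (ii).

Conversely, if $M\in\mathcal S_p$, then $A=0$, and after a scaling $C(M)$ has a nonzero parallel $(p,0)$-form. Proposition \ref{cone} provides the Killing eigenform.
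\end{proof}

\begin{proof}[Proof of Theorems \ref{Main} and \ref{coclosed}]
Theorem \ref{coclosed} is Proposition \ref{est} together with Theorem \ref{Killing}. Suppose that equality holds in \eqref{bound}. The argument at the end of Section 3 produces a nonzero coclosed eigenform of degree $p-1$ with eigenvalue $c_p\kappa$, where $p\in\{q,q+1\}$ realizes the minimum. Then $M\in\mathcal S_p$, by Theorem \ref{coclosed} if $p\ge2$ and by Theorem \ref{LSW} if $p=1$.

Conversely, let $M\in\mathcal S_p$ for such a $p$. After a scaling its cone is Ricci-flat, so $\Ric\equiv\kappa=(m+1)/2$. By Proposition \ref{cone}, or by Theorem \ref{LSW} if $p=1$, there is a nonzero coclosed eigenform $\phi$ of degree $p-1$ with eigenvalue $c_p\kappa$. Then $\partial\phi$ is a nonzero eigenform with the same eigenvalue, and one of $\phi$, $\partial\phi$ has degree $q$.
\end{proof}

\section{Proof of Lemma \ref{mainlem}}

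Define a function and a Hermitian tensor by
\[
s=|\phi|^2,\qquad h_{\al\bb}=\mu\ip{\iota_\al\phi}{\iota_\be\phi}+\ip{\iota_\al\psi}{\iota_\be\psi}.
\]
Put $X=s_\gb T_\ga$, so that $Z=X+\overline X$ is the horizontal gradient of $s$.

\begin{lemma}\label{sh}
We have
\begin{gather}
s_0=0,\qquad s_{\al,0}=0,\qquad A_{\al\ga}s_\gb=0,\qquad A_{\al\ga}h_{\be\gb}=0,\label{s1}\\
s_{\al,\be}=-isA_{\al\be},\qquad s_{\al,\bb}=s_{\bb,\al}=h_{\al\bb}-\mu s\,\delta_{\al\be},\label{s2}\\
h_{\al\bb,\ga}=-\mu\,\delta_{\be\ga}s_\al-iA_{\al\ga}s_\bb.\label{s3}
\end{gather}
In particular $[T,Z]=0$.
\end{lemma}

\begin{proof}
By \eqref{S1} and \eqref{K}, $s_0=0$ and $s_\al=\ip{\iota_\al\psi}{\phi}$. The last two identities in \eqref{s1} now follow from \eqref{S3}, and then $s_{\al,0}=0$ and $s_{\al,\bb}=s_{\bb,\al}$ by Proposition \ref{rule}. Thus $\nabla_TZ=0$ and the torsion vanishes on the pair $(T,Z)$. Since $\nabla T=0$, we get $[T,Z]=0$.

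By \eqref{S3}, every form $a_\ga\sigma$ is orthogonal to $\phi$ and to $\iota_\be\psi$. Therefore \eqref{S1} and \eqref{S2} give
\begin{align*}
s_{\al,\be}&=-i\ip{\iota_\al a_\be\phi}{\phi}=-isA_{\al\be},\\
s_{\al,\bb}&=-\mu\ip{\iota_\al e^\be\phi}{\phi}+\ip{\iota_\al\psi}{\iota_\be\psi}=h_{\al\bb}-\mu s\,\delta_{\al\be}.
\end{align*}
In the same way
\[
h_{\al\bb,\ga}=\mu\ip{\iota_\al\iota_\ga\psi}{\iota_\be\phi}-i\ip{\iota_\al a_\ga\phi}{\iota_\be\psi}-\mu\ip{\iota_\al\psi}{\iota_\be e^\ga\phi}.
\]
The second term is $-iA_{\al\ga}s_\bb$. The third is $-\mu\delta_{\be\ga}s_\al+\mu\ip{\iota_\ga\iota_\al\psi}{\iota_\be\phi}$, and its last part cancels the first term.
\end{proof}

\begin{lemma}\label{transport}
The tensor $A=(A_{\al\be})$ satisfies
\begin{equation}\label{XA}
\nabla_XA=\mu sA,\qquad \nabla_ZA+is\nabla_TA=0 .
\end{equation}
\end{lemma}

\begin{proof}
Differentiate $A_{\al\ga}s_\gb=0$, and use $A_{\al\be,\ga}=A_{\al\ga,\be}$ and Lemma \ref{sh}:
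\[
A_{\al\be,\ga}s_\gb=-A_{\al\ga}s_{\gb,\be}=\mu sA_{\al\be}.
\]
This is the first equation. Next take $\sigma_\al=s_\al$ in \eqref{C5}. By Lemma \ref{sh} this reads
\[
isA_{\al\be,0}=-\mu sA_{\al\be}-A_{\al\be,\gb}s_\ga .
\]
Combining the two gives the second equation.
\end{proof}

Let $z$ be a zero of $Z$ with $s(z)>0$. By \eqref{XA}, $A(z)=0$. Choose the frame so that $s_{\al,\bb}(z)$ is diagonal, with entries $k_1,\dots,k_m\in\mathbb R$. Choose coordinates $(w,t)\in\mathbb C^m\times\mathbb R$ centered at $z$ such that $T_\al=\partial/\partial w_\al$ and $T=\partial/\partial t$ at $z$. Since $s_{\al,\be}(z)=s_{\al,0}(z)=0$, we have
\begin{equation}\label{lin}
X=\sum_\al k_\al w_\al\frac{\partial}{\partial w_\al}+O(|w|^2+t^2).
\end{equation}
So the linearization of $Z$ at $z$ has the eigenvalues $0,k_1,\dots,k_m$. Let $\mathcal Z$ be the set of those zeros of $Z$ in $\{s>0\}$ at which no eigenvalue is positive. The Reeb flow $\Phi_y$ preserves $s$ and $Z$, and therefore it preserves $\mathcal Z$.

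\begin{lemma}\label{flat}
For every $n$ there is a constant $C_n$ such that $|A|\le C_n\dist(\cdot,z)^n$ on $M$ for all $z\in\mathcal Z$.
\end{lemma}

\begin{proof}
By Taylor's theorem and the compactness of $M$, it suffices to show that $A$ vanishes to infinite order at each $z\in\mathcal Z$. If not, let $P(w,\overline w,t)$ be the lowest nonzero homogeneous term of the Taylor series of $(A_{\al\be})$. The connection terms in $\nabla_XA$ are of higher order, because $X(z)=0$. Hence \eqref{XA} and \eqref{lin} give
\[
\sum_\al k_\al w_\al\frac{\partial P}{\partial w_\al}=\mu s(z)P .
\]
The operator on the left multiplies each monomial by a nonpositive number, whereas $\mu s(z)>0$. So $P=0$, a contradiction.
\end{proof}

We next show that the gradient lines of $s$ converge exponentially. The equations along them form a Lax system of Toda type, which can be solved explicitly (compare \cite{Mo}).

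\begin{lemma}\label{flow}
Let $\eta(t)$ be an integral curve of $Z$. There are $C,\varepsilon>0$ such that $|Z|\le Ce^{-\varepsilon t}$ at $\eta(t)$ for $t\ge0$. In particular $\eta(t)$ has a limit as $t\to\infty$. For almost every initial point in $\{s>0\}$ this limit lies in $\mathcal Z$.
\end{lemma}

\begin{proof}
Use a parallel unitary frame along $\eta$. Let $x$ be the column vector $(s_\al)$ and $h$ the matrix $(h_{\al\bb})$. By Lemma \ref{sh} the torsion drops out of their derivatives, and
\[
s'=2|x|^2,\qquad x'=(h-\mu s)x,\qquad h'=-2\mu\,xx^* .
\]
Equivalently, $L'=LB-BL$, where
\[
L=\begin{pmatrix}\mu s&\sqrt\mu\,x^*\\ \sqrt\mu\,x&h\end{pmatrix},\qquad
B=\sqrt\mu\begin{pmatrix}0&-x^*\\ x&0\end{pmatrix}.
\]
Let $U(t)$ be the unitary solution of $U'=UB$, $U(0)=I$. Then $ULU^*=L(0)$. Let $\mathbf e$ be the first standard basis vector and put $v=U\mathbf e$. Since $B\mathbf e=(L-\mu s)\mathbf e$, we have $v'=(L(0)-\mu s)v$. As $|v|=1$, this means that
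\[
v(t)=\frac{e^{tL(0)}\mathbf e}{|e^{tL(0)}\mathbf e|}.
\]
Diagonalizing the Hermitian matrix $L(0)$, we see that $|v'|$ decays exponentially. The first assertion follows, since $|v'|=|B\mathbf e|=\sqrt\mu\,|x|$ and $|Z|=\sqrt2\,|x|$.

Since $s$ is nondecreasing along $\eta$, a curve starting in $\{s>0\}$ converges to a zero $z$ of $Z$ with $s(z)>0$. Let $f$ be the time-one map of $Z$. If $z\notin\mathcal Z$, then $df_z$ has an eigenvalue greater than $1$. By the center-stable manifold theorem \cite[Theorem III.7]{Sh}, $z$ then has a neighborhood $O_z$ such that the points whose forward $f$-orbit stays in $O_z$ lie in a $C^1$ submanifold $W_z$ of positive codimension. Countably many of the $O_z$ cover all zeros of this kind. So the initial points whose limit is not in $\mathcal Z$ lie in a countable union of the null sets $f^{-j}(W_z)$.
\end{proof}

We can now prove Lemma \ref{mainlem}. The argument has a parallel in Burns' study \cite{Bu} of the twist tensor along the leaves of a Monge--Amp\`ere foliation.

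Fix $x_0\in\{s>0\}$ whose gradient line converges to a point $z\in\mathcal Z$. Let $\eta(\tau)$, $\tau\ge0$, be the same line parametrized as an integral curve of $V=Z/s$. Along it $s$ lies between two positive constants, so $|V|$ decays exponentially in $\tau$. Define a map of the closed right half-plane into $M$ by
\[
F(\tau+iy)=\Phi_y(\eta(\tau)).
\]
The Reeb flow preserves $s$ and $Z$, and hence also $V$ and $|Z|^2=Zs$. Therefore $F_*\partial_\tau=V$ and $F_*\partial_y=T$, and for some $C,\varepsilon>0$
\[
|V|\circ F\le Ce^{-\varepsilon\tau},\qquad \dist\big(F(\tau+iy),\Phi_y(z)\big)\le Ce^{-\varepsilon\tau},
\]
uniformly in $y$. Since $\Phi_y(z)\in\mathcal Z$, Lemma \ref{flat} shows that
\begin{equation}\label{decay}
e^{n\tau}\,|A|^2\circ F\quad\text{is bounded for every }n .
\end{equation}

Pull back the Hermitian bundle $(T^{1,0}M)^*\otimes(T^{1,0}M)^*$ and its connection by $F$. The base is a Riemann surface, so the pullback is a holomorphic bundle with its Chern connection. By \eqref{XA}, $(\nabla_\tau+i\nabla_y)A=0$. In other words, $A\circ F$ is a holomorphic section. The curvature of the bundle is $R(V,T)$, which is $O(e^{-\varepsilon\tau})$.

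Suppose that $A(x_0)\ne0$. The logarithm of the norm of a nonzero holomorphic section is subharmonic up to the curvature, so $\Delta\log(|A|^2\circ F)\ge-Ce^{-\varepsilon\tau}$ in the sense of distributions. Hence
\[
u=\log(|A|^2\circ F)+C\varepsilon^{-2}e^{-\varepsilon\tau}
\]
is subharmonic for $\tau>0$, and upper semicontinuous for $\tau\ge0$. By \eqref{decay}, $u+n\tau$ is bounded above for each $n$. The Phragm\'en--Lindel\"of principle for the half-plane gives
\[
u+n\tau\le\sup_{\tau=0}u<\infty .
\]
Letting $n\to\infty$, we find that $A\circ F=0$ for $\tau>0$. By continuity $A(x_0)=0$, a contradiction.

By Lemma \ref{flow} and continuity, $A=0$ on $\{s>0\}$. It remains to see that this set is dense. If $\phi$ vanishes on an open set, so does $\psi$. By \eqref{K}, \eqref{S1} and \eqref{S2}, the pair $(\phi,\psi)$ satisfies a homogeneous linear ordinary differential equation along every horizontal curve. Any two points of $M$ are joined by such a curve, so $\phi\equiv0$, which we excluded. This completes the proof of Lemma \ref{mainlem}.

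\section{Remarks on the extremal manifolds}

\begin{remark}
Under the curvature hypothesis of Theorem \ref{coclosed}, most of Section 5 can be bypassed. In that case $\mu=\kappa/(m+1)$. If $p\le m-1$, apply Lemma \ref{Weitz} to $\psi$. By \eqref{S1} the result is
\[
\int_M|\nabla'\psi|^2+\ip{\Ric\psi}{\psi}=p\kappa\int_M|\psi|^2 .
\]
The hypothesis implies $\ip{\Ric\psi}{\psi}\ge p\kappa|\psi|^2$, and $|\nabla'\psi|^2=s|A|^2$ by \eqref{S2} and \eqref{S3}. So $A=0$. If $p=m$, then $b_\ga\psi=0$ gives $A=0$ wherever $\psi\ne0$, and this set is dense by \eqref{S1}. The flow argument is needed for the full strength of Theorem \ref{Killing}.
\end{remark}

\begin{remark}
For no $q\ge1$ does equality in Theorem \ref{coclosed} single out the sphere, since the quotient of $\mathbb S^{2m+1}$ by the $p$-th roots of unity belongs to $\mathcal S_p$. In dimension $5$ we have $c_1=c_2=2/3$, and Theorem \ref{Main} says that $\lambda_1^{(1)}\ge2\kappa/3$. Equality holds exactly for the quotients $\mathbb S^5/\Gamma$ such that $\Gamma$ fixes a nonzero constant $(2,0)$-form. These include the infinitely many lens spaces defined by $\operatorname{diag}(\xi,\xi^{-1},\xi)$, with $\xi$ a root of unity.
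\end{remark}

\begin{remark}
By Proposition \ref{cone}, the extremal coclosed forms in Theorem \ref{coclosed} correspond to the parallel $(q+1,0)$-forms on the cone. Hence the multiplicity of $c_{q+1}\kappa$ on coclosed $(0,q)$-forms is at most $\binom{m+1}{q+1}$. If it is at least $2$, or if it is positive and $q$ is even, then $M$ is covered by the standard sphere.
\end{remark}

\begin{thebibliography}{LSW}

\bibitem[Be]{Be} A. L. Besse, \emph{Einstein Manifolds}, Springer, Berlin, 1987.

\bibitem[Bu]{Bu} D. Burns, Curvatures of Monge--Amp\`ere foliations and parabolic manifolds, Ann. of Math. 115 (1982), 349--373.

\bibitem[CCY]{CCY} S. Chanillo, H.-L. Chiu and P. Yang, Embeddability for 3-dimensional Cauchy--Riemann manifolds and CR Yamabe invariants, Duke Math. J. 161 (2012), 2909--2921.

\bibitem[Fo]{Fo} G. B. Folland, The tangential Cauchy--Riemann complex on spheres, Trans. Amer. Math. Soc. 171 (1972), 83--133.

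\bibitem[Ga]{Ga} S. Gallot, \'Equations diff\'erentielles caract\'eristiques de la sph\`ere, Ann. Sci. \'Ecole Norm. Sup. 12 (1979), 235--267.

\bibitem[GM]{GM} S. Gallot and D. Meyer, Op\'erateur de courbure et laplacien des formes diff\'erentielles d'une vari\'et\'e riemannienne, J. Math. Pures Appl. 54 (1975), 259--284.

\bibitem[Ko]{Ko} J. J. Kohn, Boundaries of complex manifolds, Proc. Conf. Complex Analysis (Minneapolis, 1964), Springer, Berlin, 1965, 81--94.

\bibitem[Lee]{Lee} J. M. Lee, Pseudo-Einstein structures on CR manifolds, Amer. J. Math. 110 (1988), 157--178.

\bibitem[Le]{Le} F. Leitner, The first eigenvalue of the Kohn--Dirac operator on CR manifolds, Differential Geom. Appl. 61 (2018), 97--132.

\bibitem[LSW]{LSW} S.-Y. Li, D. N. Son and X. Wang, A new characterization of the CR sphere and the sharp eigenvalue estimate for the Kohn Laplacian, Adv. Math. 281 (2015), 1285--1305.

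\bibitem[Mo]{Mo} J. Moser, Finitely many mass points on the line under the influence of an exponential potential---an integrable system, Lecture Notes in Phys. 38, Springer, Berlin, 1975, 467--497.

\bibitem[Se]{Se} U. Semmelmann, Conformal Killing forms on Riemannian manifolds, Math. Z. 245 (2003), 503--527.

\bibitem[Sh]{Sh} M. Shub, \emph{Global Stability of Dynamical Systems}, Springer, New York, 1987.

\bibitem[Ta]{Ta} N. Tanaka, \emph{A Differential Geometric Study on Strongly Pseudo-Convex Manifolds}, Kinokuniya, Tokyo, 1975.

\end{thebibliography}
\end{document}
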